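\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\begin{document}

\title[Reachable configurations in the East model]{Sharp asymptotics for the number of reachable configurations in the East model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the East model on the half-line, the origin is always occupied, and any other site may change its state only when its left neighbour is occupied. Let $G(n)$ be the set of configurations that can be reached from the empty one with at most $n$ particles present at any time. Chung, Diaconis and Graham bounded $|G(n)|$ above and below by expressions of the form $c^n\,n!\,2^{\binom n2}$, with different constants $c$. We prove that $|G(n)|\sim C_*\,n^{-\beta}\rho^{-n}\,n!\,2^{\binom n2}$, where $\rho\approx1.4881$ is the first zero of a deformed exponential function and $\beta\approx0.6376$ is explicit. The proof rests on an exact formula for the number of reachable configurations, which we obtain by running the dynamics on a cycle. We also determine the exponential constant in every dimension.
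\end{abstract}

\maketitle

\section{Introduction}

In 1991, J\"ackle and Eisinger \cite{JE} proposed the East model as a simple description of slow relaxation in glasses. Each site of a line is occupied or empty, and it may be updated only while its left neighbour is occupied. At low temperature occupied sites are rare, and the dynamics is governed by two competing effects. Many sites must be occupied simultaneously before a distant site can be updated, but there are also many ways to arrange this.

An argument of Sollich and Evans \cite{SE}, based on the first effect, suggested that the logarithm of the relaxation time at density $p$ is asymptotic to $\log^2(1/p)/\log 2$. Aldous and Diaconis \cite{AD} proved this up to a factor of two. Cancrini, Martinelli, Roberto and Toninelli \cite{CMRT} then showed that the true value is half the predicted one, the difference being due to the second effect. Finer estimates and extensions to higher dimensions were obtained by Chleboun, Faggionato and Martinelli \cite{CFM14,CFM16}. We refer to \cite{HT} for a survey. In this article we are concerned with the counting problem behind the second effect.

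\begin{df}
Fix $d\geq1$ and write $\Z_+=\{0,1,2,\ldots\}$. A configuration is a finite set $\eta\subset\Z_+^d\setminus\{0\}$, whose elements are called particles. The sites of $\eta\cup\{0\}$ are called occupied. A legal move adds or removes a particle at a site $x$ such that $x-\mathbf e$ is occupied for some coordinate vector $\mathbf e$. We write $G_d(n)$ for the set of configurations that can be reached from $\emptyset$ by legal moves without ever having more than $n$ particles, and $G_d(n,k)$ for the subset of those with exactly $k$ particles. When $d=1$ we omit the subscript.
\end{df}

Chung, Diaconis and Graham \cite{CDG} showed that the furthest site occupied in $G(n)$ is $2^n-1$, and that there are constants $0<c_1<c_2<1$ such that, for large $n$,
\begin{equation}\label{eq:CDG}
c_1^n\,n!\,2^{\binom n2}\leq |G(n)|\leq c_2^n\,n!\,2^{\binom n2}.
\end{equation}
These results form the classical combinatorial bottleneck for the East model, see \cite[Section 4.2]{HT}. The bound on the range was generalised to other kinetically constrained models by Mar\^ech\'e \cite{Mar}. The same rules also arise in the theory of reversible computation as the pebble game of Bennett \cite{Ben}, for which Li, Tromp and Vit\'anyi \cite{LTV} characterised the reachable configurations. The bounds \eqref{eq:CDG} leave open whether there is a single correct exponential constant, and what its value is. To our knowledge, matching bounds have not been proved since.

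Our main result answers this question and gives the asymptotics of $|G(n)|$ itself. For $q\in(0,1)$, consider the deformed exponential function
\[
F_q(z):=\sum_{m=0}^\infty(-1)^m q^{\binom m2}\frac{z^m}{m!},
\]
and let $\rho_q$ be its smallest positive zero, which exists by Lemma \ref{lem:geom} below. We set
\[
F:=F_{1/2},\qquad \rho:=\rho_{1/2}\approx1.4881\qquad\text{and}\qquad
\beta:=\frac{\rho\,F(\rho/4)}{4\,F(\rho/2)}\approx0.6376 .
\]

\begin{thmalpha}\label{thm:A}
There is a constant $C_*\in(0,\infty)$ such that, as $n\to\infty$,
\[
|G(n)|=\big(C_*+O(1/n)\big)\,n^{-\beta}\rho^{-n}\,n!\,2^{\binom n2}.
\]
In particular, the correct constant in \eqref{eq:CDG} is $1/\rho\approx0.6720$.
\end{thmalpha}

The number of labelled acyclic digraphs on $n$ vertices is asymptotic to a constant multiple of $\rho^{-n}n!\,2^{\binom n2}$, by work of Robinson \cite{Rob} and Stanley \cite{Sta}. Thus the two counts differ by a factor of order $n^{\beta}$.

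Our second result identifies the exponential constant in all dimensions.

\begin{thmalpha}\label{thm:B}
For every $d\geq1$,
\[
\lim_{n\to\infty}\left(\frac{|G_d(n)|}{n!\,2^{d\binom n2}}\right)^{1/n}=\frac1{d!\,\rho_{2^{-d}}}.
\]
\end{thmalpha}

We proceed as follows. In Section \ref{sec:results} we state an exact formula (Theorem \ref{thm:C}), which expresses $|G(n,k)|$ through decreasing sequences under a barrier, together with the asymptotic results that follow from it. Section \ref{sec:prelim} collects basic facts on reachability and on ordering probabilities. We prove the exact formula in Section \ref{sec:cycle} and Theorem \ref{thm:A} in Section \ref{sec:asymp}. Section \ref{sec:higher}, which does not use the exact formula, contains the proof of Theorem \ref{thm:B}.

\section{The associated barrier problem}\label{sec:results}

Here we state our one-dimensional results in full.

\subsection{Representation by decreasing sequences}

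Given $n\geq1$, define the barrier
\begin{equation}\label{eq:a}
a_i:=(i+1)2^{n-i},\qquad 0\leq i\leq n.
\end{equation}
Note that $a_0=a_1=2^n$, and that $a_{i+1}\leq\frac34a_i$ for $i\geq1$. For $0\leq k\leq n$, let $\mu(n,k)$ be the number of integer sequences
\[
x_1>x_2>\cdots>x_k\geq1\qquad\text{with}\qquad x_i\leq a_i\ \text{ for all } i,
\]
where $\mu(n,0)=1$.

\begin{thmalpha}\label{thm:C}
For all $n\geq1$ and $0\leq k\leq n$,
\[
|G(n,k)|=\frac{\mu(n,k)}{k+1}.
\]
\end{thmalpha}

It follows that these numbers can be computed in time polynomial in $n$.

\begin{cor}\label{cor:rec}
We have $|G(n,0)|=1$ and, for $1\leq k\leq n$,
\[
\sum_{m=0}^k(-1)^m\binom{a_k+m-1}{m}(k-m+1)\,|G(n,k-m)|=0.
\]
\end{cor}

The first values are as follows.
\[
\begin{array}{c|cccccc}
n&1&2&3&4&5&6\\ \hline
|G(n,n)|&1&2&12&212&10011&1175940\\
|G(n)|&2&5&26&373&15193&1626196
\end{array}
\]

\subsection{Ordering probabilities}

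Let $U_1,U_2,\ldots$ be independent and uniform on $(0,1)$. For real numbers $b_1\geq\cdots\geq b_k>0$, define
\[
p(b_1,\ldots,b_k):=\P(b_1U_1>b_2U_2>\cdots>b_kU_k),
\]
with the value $1$ when $k=0$. This quantity is unchanged when all the $b_i$ are multiplied by the same factor. Hence
\[
u_k:=p(a_1,\ldots,a_k)
\]
does not depend on the choice of $n\geq k$. It is the continuous analogue of $\mu(n,k)/(a_1\cdots a_k)$.

\begin{thm}\label{thm:u}
There is a constant $C_*\in(0,\infty)$ such that $u_k=\big(C_*+O(1/k)\big)k^{-\beta}\rho^{-k}$.
\end{thm}

This is the constant $C_*$ of Theorem \ref{thm:A}. The factor $\rho^{-k}$ is what one finds for an exactly geometric barrier of ratio $1/2$. The ratios $a_{i+1}/a_i$ exceed $1/2$ by an amount of order $1/i$, and these small excesses accumulate to the factor $k^{-\beta}$.

\subsection{Typical reachable configurations}

Theorems \ref{thm:C} and \ref{thm:u} lead to the following refinement of Theorem \ref{thm:A}.

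\begin{thm}\label{thm:nk}
Uniformly in $1\leq k\leq n$,
\[
|G(n,k)|=\big(C_*+O(1/k)\big)\,k^{-\beta}\rho^{-k}\,k!\,2^{\binom n2-\binom{n-k}2}.
\]
\end{thm}

We will see that all but a fraction $O(1/n)$ of the elements of $G(n)$ have exactly $n$ particles. From such a configuration $\eta$, the only moves within $G(n)$ are removals, and their number is
\[
D(\eta):=\#\{x\in\eta: x-1\in\eta\cup\{0\}\}.
\]

\begin{cor}\label{cor:deg}
Let $\eta$ be uniformly distributed on $G(n)$. Then for every $r\geq0$,
\[
\lim_{n\to\infty}\P(D(\eta)=r)=\frac{\rho^r\,F(2^{-r}\rho)}{r!\,2^{\binom r2}}.
\]
\end{cor}

Liskovets \cite{Lis} found the same limit law for the number of sources of a random labelled acyclic digraph.

\section{Preliminaries on reachability and ordering probabilities}\label{sec:prelim}

From now on, $C$ denotes a finite constant whose value may change at each occurrence. Both $C$ and the constants implicit in $O(\cdot)$ are absolute, unless a parameter has been declared fixed.

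\subsection{Reachable configurations}

We write $|x|$ for the $\ell^1$ norm, and $y\prec x$ if $x-y\in\Z_+^d\setminus\{0\}$. The \emph{gap} of a particle $x$ is the least value of $|x-y|$ over occupied sites $y\prec x$. The first lemma below is the recursive strategy of Bennett \cite{Ben}. For $d=1$, the second is due to Li, Tromp and Vit\'anyi \cite{LTV}, and their argument adapts to any dimension. We prove both in the appendix.

\begin{lemma}\label{lem:toggle}
Let $f\geq0$ be an integer, let $y$ be occupied, and let $y\prec x$ with $|x-y|\leq2^f$. There is a sequence of legal moves, involving only sites $z$ with $y\preceq z\preceq x$, whose only net effect is to change the state of $x$. During this sequence, the number of particles away from $x$ exceeds its initial value by at most $f$.
\end{lemma}

\begin{lemma}\label{lem:list}
A configuration with $k\leq n$ particles belongs to $G_d(n)$ if and only if its particles can be listed as $x_1,\ldots,x_k$ so that, with $x_0:=0$, for each $i\geq1$ there is an index $\pi(i)<i$ with
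\[
x_{\pi(i)}\prec x_i\qquad\text{and}\qquad|x_i-x_{\pi(i)}|\leq2^{n-i}.
\]
In particular, every particle $x$ of a configuration in $G_d(n)$ satisfies $|x|\leq2^n-1$.
\end{lemma}

\subsection{Three lemmas on ordering probabilities}

We begin with the classical inclusion--exclusion identity for descents.

\begin{lemma}\label{lem:alt}
For $k\geq1$ and independent real random variables $Y_1,\ldots,Y_k$,
\begin{equation}\label{eq:alt}
\sum_{m=0}^k(-1)^m\,\P(Y_1>\cdots>Y_{k-m})\,\P(Y_{k-m+1}\leq\cdots\leq Y_k)=0.
\end{equation}
In particular, for $b_1\geq\cdots\geq b_k>0$,
\begin{equation}\label{eq:altp}
\sum_{m=0}^k\frac{(-1)^m}{m!}\Big(\prod_{r=0}^{m-1}\frac{b_k}{b_{k-r}}\Big)\,p(b_1,\ldots,b_{k-m})=0.
\end{equation}
\end{lemma}

\begin{proof}
For $1\leq m\leq k$ let $A_m:=\{Y_1>\cdots>Y_{k-m+1}\leq\cdots\leq Y_k\}$, and let $A_0=A_{k+1}=\emptyset$. By independence, the product of probabilities in \eqref{eq:alt} equals $\P(A_m)+\P(A_{m+1})$, so the sum telescopes. If $Y_i=b_iU_i$, the second probability is $b_k^m/m!$ divided by $b_{k-m+1}\cdots b_k$. This gives \eqref{eq:altp}.
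\end{proof}

The next lemma says that a barrier which decays geometrically can be cut into two independent pieces at a bounded cost. For $\theta\in(0,1)$, let $\varphi(\theta):=\prod_{r\geq1}(1-\theta^r)>0$.

\begin{lemma}\label{lem:glue}
Suppose that $b_1,\ldots,b_k>0$ satisfy $b_{i+1}\leq\theta b_i$ for all $i<k$. Then for $1\leq j\leq k$ and $0\leq s\leq\theta b_j$,
\begin{equation}\label{eq:above}
\P(b_1U_1>\cdots>b_jU_j>s)\geq\varphi(\theta)\,p(b_1,\ldots,b_j).
\end{equation}
Moreover, for $0\leq j\leq k$,
\begin{equation}\label{eq:glue}
\varphi(\theta)\leq\frac{p(b_1,\ldots,b_k)}{p(b_1,\ldots,b_j)\,p(b_{j+1},\ldots,b_k)}\leq1,
\end{equation}
and
\begin{equation}\label{eq:crude}
p(b_1,\ldots,b_k)\geq\prod_{i=1}^{k-1}\Big(1-\frac{b_{i+1}}{b_i}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The event that $b_iU_i>s$ for all $i\leq j$ has probability $\prod_{i\leq j}(1-s/b_i)\geq\varphi(\theta)$. Conditionally on this event, $(b_iU_i)_{i\leq j}$ has the unconditional law of $(s+(1-s/b_i)\,b_iU_i)_{i\leq j}$. The factors $1-s/b_i$ are positive and non-increasing in $i$, so the latter sequence is decreasing whenever $(b_iU_i)_{i\leq j}$ is. This proves \eqref{eq:above}.

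The bounds \eqref{eq:glue} are trivial for $j\in\{0,k\}$. Otherwise, the upper bound follows from independence, and the lower bound from independence and \eqref{eq:above} with $s=b_{j+1}$. For \eqref{eq:crude}, consider the event that $b_iU_i>b_{i+1}$ for all $i<k$.
\end{proof}

For the exactly geometric barrier we write $p_k(q):=p(q,q^2,\ldots,q^k)$.

\begin{lemma}\label{lem:geom}
For each $q\in(0,1)$, the function $F_q$ has a smallest positive zero $\rho_q$. It satisfies $\rho_q\leq1/(1-q)$, and $p_k(q)^{1/k}\to1/\rho_q$ as $k\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:glue}, \eqref{eq:crude} and Fekete's lemma, $p_k(q)^{1/k}$ converges to a limit $1/R\in[1-q,1]$. By \eqref{eq:altp},
\[
F_q(z)\sum_{k\geq0}p_k(q)z^k=1\qquad\text{for }|z|<R.
\]
Hence $F_q$ has no zero in this disc. By Pringsheim's theorem the series is singular at $R$, which forces $F_q(R)=0$.
\end{proof}

\section{The East model on a cycle}\label{sec:cycle}

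In this section we prove Theorem \ref{thm:C} by expanding one binomial coefficient in two ways. The first expansion comes from the dynamics on a cycle, where no site is distinguished. Passing to a cycle is a familiar device from Pollak's count of parking functions, see \cite{FR}.

\subsection{The communicating classes}

Fix $n\geq1$ and $0\leq k\leq n$, and take an integer $L>2^n$. Let $\Omega$ be the collection of non-empty subsets of $\Z/L\Z$ with at most $n+1$ elements. A move changes the state of a site $x$ such that $x-1$ is occupied. No site is permanently occupied. Since moves are reversible, $\Omega$ splits into classes of sets which can be joined by moves within $\Omega$.

We call a set $\sigma\in\Omega$ with $i+1$ elements \emph{sparse} if all of its $i+1$ cyclic gaps exceed $2^{n-i}$. A singleton has the single gap $L$, and so is sparse.

For $0\leq i\leq k$, consider also $i+1$ disjoint half-lines, each with its own permanently occupied origin. Let $R_i$ be the number of configurations of this system which have $k-i$ particles in total, and which can be reached from the empty one with at most $n-i$ particles in total. Then $R_0=|G(n,k)|$, and the numbers $R_i$ do not depend on $L$.

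\begin{lemma}\label{lem:classes}
Every class contains exactly one sparse set. If this set has $i+1$ elements, then the number of sets of size $k+1$ in the class is $R_i$ when $i\leq k$, and zero otherwise.
\end{lemma}

\begin{proof}
Take a set with $i+1$ elements which is not sparse. Then $i\geq1$, and there are consecutive elements $y,x$ such that the arc from $y$ to $x$ has length at most $2^{n-i}$. By Lemma \ref{lem:toggle}, applied on this arc, we can remove $x$ while never having more than $(i+1)+(n-i)=n+1$ occupied sites. Repeating this, we reach a sparse set in the same class.

Now let $\sigma$ be sparse with $i+1$ elements, put $h:=n-i$, and consider any sequence of moves in $\Omega$ starting from $\sigma$. As long as no element of $\sigma$ has been removed, the moves in the open arc between consecutive elements $s,s'$ of $\sigma$ form a legal sequence on a half-line with origin $s$, with at most $h$ particles. By Lemma \ref{lem:list}, these particles stay within distance $2^h-1$ of $s$. The site $s'-1$ is at distance at least $2^h$ from $s$ along the arc. It therefore stays empty, and $s'$ cannot be removed. It follows that no element of $\sigma$ is ever removed.

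Conversely, a legal sequence on $i+1$ half-lines with at most $h$ particles in total only changes sites within distance $2^h-1$ of the origins, so it can be carried out in the arcs of $\sigma$. The class of $\sigma$ is thus in bijection with the reachable configurations on $i+1$ half-lines, which gives the stated count.

Finally, every set in the class contains $\sigma$. Two sparse sets in one class therefore contain each other, and so are equal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

Write $M:=L-1$. A sparse set with $i+1$ elements, one of which is marked, is described by the position of the marked element and a composition of $L$ into $i+1$ parts larger than $2^{n-i}$. Subtracting $2^{n-i}$ from each part gives a composition of $L-a_i$ into $i+1$ positive parts. Hence there are $\frac L{i+1}\binom{M-a_i}i$ sparse sets with $i+1$ elements.

We sort the $\binom L{k+1}=\frac L{k+1}\binom Mk$ sets of size $k+1$ according to their class. By Lemma \ref{lem:classes},
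\begin{equation}\label{eq:exp1}
\binom Mk=\sum_{i=0}^k\binom{M-a_i}{i}\,\frac{k+1}{i+1}\,R_i\qquad\text{for all }M\geq2^n.
\end{equation}

The second expansion is a version of the decomposition which underlies the theory of Gon\v carov polynomials, see \cite{KY}. Let $Q_i$ be the number of integer sequences $x_{i+1}>\cdots>x_k\geq1$ with $x_t\leq a_t$ for all $t$, so that $Q_0=\mu(n,k)$ and $Q_k=1$. Given any sequence $M\geq x_1>\cdots>x_k\geq1$, let $i$ be the largest index with $x_i>a_i$, or $0$ if there is none. The first $i$ terms form a subset of $(a_i,M]$, and the remaining terms are counted by $Q_i$. Since the barrier is non-increasing and bounded by $M$, any two such parts can be joined. Thus
\begin{equation}\label{eq:exp2}
\binom Mk=\sum_{i=0}^k\binom{M-a_i}{i}\,Q_i\qquad\text{for all }M\geq2^n.
\end{equation}

For $M\geq2^n$, the coefficient $\binom{M-a_i}i$ is a polynomial in $M$ of degree exactly $i$. These polynomials are linearly independent, so their coefficients in \eqref{eq:exp1} and \eqref{eq:exp2} agree. For $i=0$ this reads $(k+1)|G(n,k)|=\mu(n,k)$. \hfill$\square$

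\begin{proof}[Proof of Corollary \ref{cor:rec}]
Apply \eqref{eq:alt} with $Y_i$ uniform on $\{1,\ldots,a_i\}$, and multiply by $a_1\cdots a_k$. There are $\binom{a_k+m-1}m$ non-decreasing sequences of length $m$ in $\{1,\ldots,a_k\}$, so we obtain
\[
\sum_{m=0}^k(-1)^m\binom{a_k+m-1}m\mu(n,k-m)=0.
\]
The claim now follows from Theorem \ref{thm:C}.
\end{proof}

\section{Asymptotics under a nearly geometric barrier}\label{sec:asymp}

\subsection{Three preliminary estimates}

Write $f_m:=(-1)^m2^{-\binom m2}/m!$ for the coefficients of $F$. Since $a_k/a_{k-r}=2^{-r}(k+1)/(k+1-r)$, the identity \eqref{eq:altp} becomes
\begin{equation}\label{eq:urec}
\sum_{m=0}^kf_m\lambda_{k,m}u_{k-m}=0\quad\text{for }k\geq1,\qquad\text{where}\quad\lambda_{k,m}:=\prod_{r=0}^{m-1}\frac{k+1}{k+1-r}.
\end{equation}
We will treat this as a perturbation of the recursion in which every $\lambda_{k,m}$ equals $1$.

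\begin{lemma}\label{lem:lambda}
For $k\geq1$ and $0\leq m\leq k$, we have $\lambda_{k,m}=1+\binom m2/k+O(m^4\,m!/k^2)$.
\end{lemma}

\begin{proof}
If $m^2\leq k$, then $\log\lambda_{k,m}=\binom m2/k+O(m^3/k^2)$, and we exponentiate. If $m^2>k$, then $1\leq m^2/k\leq m^4/k^2$. In this case it suffices to note that $1\leq\lambda_{k,m}\leq\prod_{r<m}(1+r)=m!$.
\end{proof}

\begin{lemma}\label{lem:zero}
We have $\rho\leq2$, and the entire function $H(z):=F(z)/(1-z/\rho)$ has no zero in $|z|\leq3$. Consequently, $1/H(z)=\sum_{l\geq0}h_lz^l$ with $|h_l|\leq C3^{-l}$.
\end{lemma}

\begin{proof}
The bound $\rho\leq2$ is part of Lemma \ref{lem:geom}. The cubic Taylor polynomial of $F$ is
\[
P(z)=1-z+\frac{z^2}4-\frac{z^3}{48}=-\frac{(z-4)^3+16}{48}.
\]
Its zeros are $4-16^{1/3}\in(1,3/2)$ and the two numbers $4+16^{1/3}e^{\pm i\pi/3}$, which have modulus greater than $5$. On the circle $|z|=3$ we therefore have $|P(z)|\geq\frac32\cdot2\cdot2/48=\frac18$. On the same circle,
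\[
|F(z)-P(z)|\leq\frac{81}{1536}\sum_{j\geq0}\Big(\frac3{80}\Big)^j<\frac1{16}.
\]
By Rouch\'e's theorem, $F$ has exactly one zero in $|z|\leq3$, counted with multiplicity. This zero is $\rho$. The last claim is Cauchy's estimate.
\end{proof}

The third estimate shows that $u_k$ cannot fall much faster than $2^{-k}$ on any range of indices. Together with Lemma \ref{lem:zero}, it will allow us to disregard the other zeros of $F$. We will repeatedly use the inequality
\begin{equation}\label{eq:elem}
\frac1{k-l+1}\leq\frac{l+1}{k+1},\qquad0\leq l\leq k.
\end{equation}

\begin{lemma}\label{lem:apriori}
For $0\leq l\leq k$, we have $0<u_{k-l}\leq C(l+1)2^l\,u_k$.
\end{lemma}

\begin{proof}
Take $n>k$, and note that $1-a_{i+1}/a_i=i/(2(i+1))$. By \eqref{eq:glue} with $\theta=3/4$ and \eqref{eq:crude},
\[
u_k\geq\varphi(3/4)\,u_{k-l}\prod_{i=k-l+1}^k\frac i{2(i+1)}=\varphi(3/4)\,u_{k-l}\,2^{-l}\,\frac{k-l+1}{k+1}.
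\]
Now use \eqref{eq:elem}. Positivity follows from \eqref{eq:crude}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:u}}

Define $e_k:=\sum_{m=0}^kf_mu_{k-m}$, so that $e_0=1$. As formal power series, $\sum_ke_kz^k=(1-z/\rho)H(z)\sum_ku_kz^k$. Dividing by $H$ and comparing coefficients gives
\begin{equation}\label{eq:main}
u_k-\frac{u_{k-1}}\rho=\sum_{l=0}^kh_l\,e_{k-l},\qquad k\geq1.
\end{equation}
On the other hand, \eqref{eq:urec} shows that $e_k=-\sum_{m\leq k}f_m(\lambda_{k,m}-1)u_{k-m}$ for $k\geq1$. Since $\sum_m(m+1)^52^m2^{-\binom m2}<\infty$, Lemmas \ref{lem:lambda} and \ref{lem:apriori} yield
\begin{equation}\label{eq:ek}
e_k=-\frac1k\sum_{m=0}^k\binom m2f_mu_{k-m}+O\Big(\frac{u_k}{k^2}\Big),\qquad k\geq1.
\end{equation}

We use \eqref{eq:main} twice, first to obtain a rough estimate. By \eqref{eq:ek} and Lemma \ref{lem:apriori}, we have $e_k=O(u_k/(k+1))$ for all $k\geq0$. Inserting this into \eqref{eq:main}, and using \eqref{eq:elem} with Lemmas \ref{lem:zero} and \ref{lem:apriori}, we find that
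\[
|u_{k-1}-\rho u_k|\leq C\sum_{l\geq0}3^{-l}(l+1)^22^l\,\frac{u_k}{k+1}\leq\frac{Cu_k}{k+1}.
\]
Since $\rho\leq2$, it follows from the same estimates that, for $k\geq1$ and $0\leq m\leq k$,
\begin{equation}\label{eq:ratio}
u_{k-m}-\rho^mu_k=\sum_{j=0}^{m-1}\rho^{m-1-j}\big(u_{k-j-1}-\rho u_{k-j}\big)=O\Big((m+1)^32^m\,\frac{u_k}k\Big).
\end{equation}

We now refine this estimate. Set $A:=\sum_{m\geq0}\binom m2f_m\rho^m=\rho^2F''(\rho)/2$. The tail of this series decays faster than exponentially, so substituting \eqref{eq:ratio} into \eqref{eq:ek} gives
\[
e_k=-\frac{Au_k}{k+1}+O\Big(\frac{u_k}{(k+1)^2}\Big).
\]
This also holds trivially for $k=0$. Apply it with $k-l$ in place of $k$, and use \eqref{eq:elem}, \eqref{eq:ratio} and Lemma \ref{lem:apriori}. For $k\geq1$ and $0\leq l\leq k$ we obtain
\[
e_{k-l}=-\frac{A\rho^lu_k}k+O\Big((l+1)^32^l\,\frac{u_k}{k^2}\Big).
\]
By Lemma \ref{lem:zero}, $\sum_{l\leq k}h_l\rho^l=1/H(\rho)+O((2/3)^k)$. Hence \eqref{eq:main} becomes
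\[
u_k-\frac{u_{k-1}}\rho=-\frac A{H(\rho)}\,\frac{u_k}k+O\Big(\frac{u_k}{k^2}\Big).
\]

Termwise differentiation gives $F'(z)=-F(z/2)$ and $F''(z)=F(z/4)/2$. Therefore $H(\rho)=-\rho F'(\rho)=\rho F(\rho/2)$ and $A=\rho^2F(\rho/4)/4$, so that $A/H(\rho)=\beta$. We have shown that
\[
\frac{u_{k-1}}{\rho u_k}=1+\frac\beta k+O\Big(\frac1{k^2}\Big).
\]
All the $u_k$ are positive, so the sequence $\log(k^\beta\rho^ku_k)$ is well defined, and its increments are $O(k^{-2})$. It therefore converges to a finite limit $\log C_*$, with error $O(1/k)$. \hfill$\square$

\subsection{From the barrier problem back to the East model}

\begin{proof}[Proof of Theorem \ref{thm:nk}]
Let $Y_i:=a_iU_i$, so that $\lceil Y_i\rceil$ is uniform on $\{1,\ldots,a_i\}$. Then
\[
\frac{\mu(n,k)}{a_1\cdots a_k}=\P\big(\lceil Y_1\rceil>\cdots>\lceil Y_k\rceil\big)\leq u_k.
\]
Suppose that $Y_1>\cdots>Y_k$, but that the rounded values are not strictly decreasing. Then for some $i<k$ we have
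\[
Y_1>\cdots>Y_{i-1},\qquad Y_{i+1}>\cdots>Y_k\qquad\text{and}\qquad Y_i\in(Y_{i+1},Y_{i+1}+1).
\]
Integrating over $Y_i$ first and then applying \eqref{eq:glue} twice, we see that this event has probability at most
\[
\frac{p(a_1,\ldots,a_{i-1})\,p(a_{i+1},\ldots,a_k)}{a_i}\leq\frac{u_k}{\varphi(3/4)^2\,a_i}.
\]
Since $\sum_{i<k}1/a_i\leq3/a_k\leq3/k$, we obtain $\mu(n,k)=(1+O(1/k))\,a_1\cdots a_k\,u_k$. Finally,
\[
a_1\cdots a_k=(k+1)!\,2^{\binom n2-\binom{n-k}2},
\]
and the result follows from Theorems \ref{thm:C} and \ref{thm:u}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Write $W_n:=n^{-\beta}\rho^{-n}n!\,2^{\binom n2}$. By Theorem \ref{thm:nk}, we have $|G(n,n)|=(C_*+O(1/n))W_n$. For $1\leq m<n$ we have $(n-m)!\leq n!/n$ and $n/(n-m)\leq m+1$, so the same theorem gives
\[
|G(n,n-m)|\leq C(m+1)^\beta\rho^m2^{-\binom m2}\,\frac{W_n}n.
\]
Summing over $m$ and adding $|G(n,0)|=1$, we find that $|G(n)|-|G(n,n)|=O(W_n/n)$.
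\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:deg}]
By the previous proof, we may take $\eta$ uniform on $G(n,n)$. Fix $m\geq1$ and put $k:=n-m$. The sum of $\binom{D(\eta)}m$ over $G(n,n)$ counts pairs $(\eta,S)$, where $S$ is a set of $m$ particles of $\eta$ whose left neighbours are occupied. Such a set can be legally removed from right to left, and legally added from left to right. Setting $\xi:=\eta\setminus S$, the sum therefore also counts pairs $(\xi,S)$ in which $\xi\in G(n,k)$ and $S$ is a set of $m$ empty sites with $x-1\in\xi\cup S\cup\{0\}$ for all $x\in S$.

Given $\xi$, the set $S$ is a union of runs which begin immediately to the right of the $k+1$ occupied sites. So there are at most $\binom{k+m}m$ choices for $S$. Exactly $k+1-D(\xi)$ occupied sites have an empty right neighbour, so there are at least $\binom{k+1-D(\xi)}m$ choices. Moreover, a configuration with $k-1$ particles allows at most $k$ legal additions. Hence, by Theorem \ref{thm:nk},
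\[
\sum_{\xi\in G(n,k)}D(\xi)\leq k\,|G(n,k-1)|=O(|G(n,k)|).
\]
By Markov's inequality, the average number of choices for $S$ is thus $(1+o(1))n^m/m!$. Using Theorem \ref{thm:nk} again,
\[
\E\binom{D(\eta)}m=(1+o(1))\,\frac{n^m}{m!}\,\frac{|G(n,n-m)|}{|G(n,n)|}\longrightarrow\frac{\rho^m}{m!\,2^{\binom m2}}.
\]
The Bonferroni inequalities now give
\[
\P(D(\eta)=r)\longrightarrow\sum_{j\geq0}(-1)^j\binom{r+j}r\frac{\rho^{r+j}}{(r+j)!\,2^{\binom{r+j}2}}=\frac{\rho^rF(2^{-r}\rho)}{r!\,2^{\binom r2}},
\]
where we used $\binom{r+j}2=\binom r2+\binom j2+rj$.
\end{proof}

\section{Reachable configurations in higher dimensions}\label{sec:higher}

In this section $d$ is fixed and $q:=2^{-d}$. We encode a configuration by the gaps of its particles at the times they are removed, as in the upper bound of \cite{CDG}. We then cut the sequence of gaps into long blocks, on each of which the geometric barrier of ratio $q$ appears.

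\subsection{Decomposition into blocks}

Write $T_i:=2^{n-i}$. Let $B_i$ be the number of vectors $z\in\Z_+^d$ with $1\leq|z|\leq T_i$. Then
\[
B_i=\binom{T_i+d}d-1=\frac{T_i^d}{d!}\big(1+O(1/T_i)\big),
\]
and since $B_i\geq1$ and $\sum_{i\leq n}1/T_i\leq2$, we have
\begin{equation}\label{eq:prodB}
\prod_{i=1}^nB_i=e^{O(1)}\,(d!)^{-n}\,2^{d\binom n2}.
\end{equation}

Let $Z_1,\ldots,Z_n$ be independent, where $Z_i$ is the norm of a vector chosen uniformly among these $B_i$ vectors. Fix an integer $K\geq1$. The law of $\big((Z_{j+r}/T_j)^d\big)_{1\leq r\leq K}$ depends only on $n-j$, and it converges to that of $(q^rU_r)_{1\leq r\leq K}$ as $n-j\to\infty$. The limit has a density. In view of \eqref{eq:above}, there is therefore an integer $J>K$ such that, whenever $n-j\geq J$,
\begin{align}
\P(Z_{j+1}\geq\cdots\geq Z_{j+K})&\leq2\,p_K(q),\label{eq:blockup}\\
\P(Z_{j+1}>\cdots>Z_{j+K}>T_{j+K+1})&\geq\tfrac12\,\varphi(q)\,p_K(q).\label{eq:blocklow}
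\end{align}
For large $n$, set $N:=K\lfloor(n-J)/K\rfloor$. Then $n-N$ is bounded, and both estimates apply to every $j\in\{0,K,\ldots,N-K\}$.

\begin{lemma}\label{lem:up}
For all large $n$,
\[
|G_d(n)|\leq(n+1)!\,\big(2p_K(q)\big)^{N/K}\prod_{i=1}^nB_i.
\]
\end{lemma}

\begin{proof}
For $k<n$, adding the site $x+(1,0,\ldots,0)$, where $x$ is the lexicographically largest occupied site, defines an injection from $G_d(n,k)$ to $G_d(n,k+1)$. Hence $|G_d(n)|\leq(n+1)|G_d(n,n)|$.

By Lemma \ref{lem:list}, an element of $G_d(n,i)$ with $i\geq1$ has a particle whose gap is at most $T_i$. By Lemma \ref{lem:toggle}, deleting any such particle gives an element of $G_d(n,i-1)$. Starting from $\eta\in G_d(n,n)$, we repeatedly delete a particle of smallest gap, breaking ties by a fixed rule. Let $x_i$ be the particle deleted when $i$ particles are present, and let $y_i$ be its gap at that time. Then $y_i\leq T_i$. Deletions cannot decrease the gaps of the remaining particles, so $y_1\geq\cdots\geq y_n$.

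Each $x_i$ is the sum of one of the $i$ sites $0,x_1,\ldots,x_{i-1}$ and a vector in $\Z_+^d$ of norm $y_i$. Therefore
\[
|G_d(n,n)|\leq n!\;\P(Z_1\geq\cdots\geq Z_n)\prod_{i=1}^nB_i.
\]
The claim follows from \eqref{eq:blockup} and the independence of the blocks.
\end{proof}

For the lower bound we need to know that most choices in this encoding lead to different configurations.

\begin{lemma}\label{lem:low}
Let $i_0:=5^dK$. For all large $n$,
\[
|G_d(n)|\geq(N-i_0)!\,\big(\tfrac12\varphi(q)p_K(q)\big)^{N/K}\prod_{i=1}^NB_i.
\]
\end{lemma}

\begin{proof}
Call a sequence $z_1,\ldots,z_N$ in $\Z_+^d$ \emph{good} if the norms $y_i:=|z_i|$ satisfy $y_i\leq T_i$ for all $i$, and
\[
y_{j+1}>\cdots>y_{j+K}>T_{j+K+1}\qquad\text{for }j=0,K,\ldots,N-K.
\]
By \eqref{eq:blocklow}, there are at least $(\frac12\varphi(q)p_K(q))^{N/K}\prod_{i\leq N}B_i$ good sequences. For each of them we have $y_1>\cdots>y_N$, and $y_t>T_{t+K}$ for every $t$. In particular,
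\begin{equation}\label{eq:old}
y_t>T_{i-1}\geq2y_i\qquad\text{whenever }1\leq t<i-K.
\end{equation}

Given a good sequence, set $x_0:=0$. We successively choose indices $\pi(i)<i$ and put $x_i:=x_{\pi(i)}+z_i$, in such a way that
\begin{equation}\label{eq:sep}
|x_i-x_s|>y_i\qquad\text{for all }s<i\text{ with }s\neq\pi(i).
\end{equation}
For $i\leq i_0$ we take $\pi(i):=i-1$. Then $|x_i-x_s|=y_{s+1}+\cdots+y_i$, so \eqref{eq:sep} holds.

Now let $i>i_0$, and suppose that \eqref{eq:sep} holds at all earlier steps. Then $|x_t-x_s|\geq y_t>y_i$ for all $s<t<i$. Call one of the points $x_0,\ldots,x_{i-1}$ \emph{crowded} if another of them lies within distance $2y_i$. By the triangle inequality, any point which is not crowded may serve as $x_{\pi(i)}$.

If $s<t<i$ and $|x_t-x_s|\leq2y_i$, then $y_t\leq2y_i$, and so $t\geq i-K$ by \eqref{eq:old}. Every crowded point thus lies within distance $2y_i$ of one of $x_{i-K},\ldots,x_{i-1}$. By comparison of volumes, a ball of radius $2y_i$ contains at most $5^d$ points at mutual distances greater than $y_i$. Hence at most $i_0$ points are crowded, and there are at least $i-i_0$ choices for $\pi(i)$. In total there are at least $(N-i_0)!$ choices for $\pi$.

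By Lemma \ref{lem:list}, the set $\{x_1,\ldots,x_N\}$ belongs to $G_d(n)$. It remains to check that this set determines $(z_i)_{i\leq N}$ and $\pi$. By \eqref{eq:sep} and the strict decrease of the $y_i$, the unique closest pair of points in $\{x_0,\ldots,x_i\}$ is $\{x_{\pi(i)},x_i\}$, and $x_i$ is the member of larger norm. We can therefore recover $x_i$ and $x_{\pi(i)}$ for $i=N,N-1,\ldots,1$ in turn.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

For fixed $K$, the ratio $n!/(N-i_0)!$ is at most polynomial in $n$, and the product $\prod_{N<i\leq n}B_i$ is bounded. By \eqref{eq:prodB} and Lemmas \ref{lem:up} and \ref{lem:low}, every limit point of the sequence in Theorem \ref{thm:B} lies between
\[
\frac1{d!}\big(\tfrac12\varphi(q)p_K(q)\big)^{1/K}\qquad\text{and}\qquad\frac1{d!}\big(2p_K(q)\big)^{1/K}.
\]
By Lemma \ref{lem:geom}, both quantities tend to $1/(d!\,\rho_q)$ as $K\to\infty$. \hfill$\square$

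\section*{Appendix}

We give the proofs of the two reachability lemmas from Section \ref{sec:prelim}.

\begin{proof}[Proof of Lemma \ref{lem:toggle}]
We use induction on $f$. If $|x-y|=1$, a single move suffices, and this covers the case $f=0$. Otherwise, choose $z$ with $y\prec z\prec x$ such that both $|z-y|$ and $|x-z|$ are at most $2^{f-1}$. If $z$ is occupied, apply the induction hypothesis to the pair $(z,x)$. If $z$ is empty, apply it to $(y,z)$ in order to add $z$, then to $(z,x)$, and then to $(y,z)$ in order to remove $z$. Each stage needs at most $f-1$ additional particles away from $x$ and $z$, and hence at most $f$ away from $x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:list}]
Given such a list, we add $x_1,\ldots,x_k$ in turn, using Lemma \ref{lem:toggle} with $f=n-i$ at step $i$. At most $(i-1)+(n-i)+1=n$ particles are present at any time.

For the converse, note that $\emptyset$ has such a list. It therefore suffices to show that the existence of a list is preserved by legal moves among configurations with at most $n$ particles. A particle which is added can be placed at the end of the list, since it is at distance $1$ from the occupied site which allowed the move.

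Suppose instead that $x_j$ is removed, and let $x_s\prec x_j$ be an occupied site with $|x_j-x_s|=1$. Delete $x_j$ from the list. No particle moves to a later position, so the condition still holds for every remaining $x_i$ with $\pi(i)\neq j$. If $\pi(i)=j$, then $x_i$ moves to position $i-1$, where the permitted distance is $2^{n-i+1}$. Let $t$ be the first index smaller than $i$ in the sequence $s,\pi(s),\pi(\pi(s)),\ldots$. Every site $w$ indexed by this sequence satisfies $w\prec x_j\prec x_i$, so none of the indices equals $i$ or $j$. The indices visited before $t$ are thus distinct and greater than $i$. Hence $x_t\prec x_i$, the site $x_t$ precedes $x_i$ in the new list, and
\[
|x_i-x_t|\leq2^{n-i}+1+\sum_{l=i+1}^n2^{n-l}=2^{n-i+1},
\]
as required.

The last assertion follows by iterating $\pi$ until the origin is reached, since $\sum_{i=1}^n2^{n-i}=2^n-1$.
\end{proof}

\end{document}
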